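\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=\rm{(\arabic*)}, ref=(\arabic*)}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ball}{Ball}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand*{\M}{\mathcal{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Bireversible automata generating wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

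\begin{document}

\begin{abstract}
We prove that $A\wr H$ is generated by a bireversible automaton whenever $A$ is a finite abelian group and $H$ is an infinite finitely generated virtually free group. If $H$ is one-ended and $A$ is non-trivial, such an automaton can exist only when $A$ is finite abelian and $H$ is itself generated by a bireversible automaton. We determine exactly for which groups $A$ the converse holds for every $H$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Mealy automaton} we mean a quadruple $\M=(Q,L,\lambda,\rho)$ made of a finite set of states $Q$, a finite alphabet $L$, an output map $\lambda\colon Q\times L\to L$ and a transition map $\rho\colon Q\times L\to Q$. We call $\M$ \emph{invertible} when each $\lambda(q,\cdot)$ permutes $L$, and \emph{reversible} when each $\rho(\cdot,l)$ permutes $Q$. It is \emph{bireversible} when it has both properties and, in addition, $(q,l)\mapsto(\lambda(q,l),\rho(q,l))$ is a bijection from $Q\times L$ to $L\times Q$. A state $q$ acts on the set $L^*$ of finite words by the rule
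\[\tau_q(lw)=\lambda(q,l)\,\tau_{\rho(q,l)}(w).\]

\begin{defn}
An invertible automaton $\M$ \emph{generates} the group $G_\M=\langle \tau_q\mid q\in Q\rangle\leq\Sym(L^*)$. A group is \emph{bireversible} if it is isomorphic to $G_\M$ for some bireversible automaton $\M$.
\end{defn}

Bireversible groups arise in the study of commensurators of free groups \cite{MNS00} and of lattices in products of trees \cite{GlasnerMozes05}, but the class is still poorly understood. It contains non-abelian free groups and some infinite groups with property (T) \cite{GlasnerMozes05,SVV11}. Caprace and Vast \cite{CapraceVast26} recently added affine $S$-arithmetic groups over function fields, which are metabelian and have arbitrary finiteness length. In the other direction, an infinite virtually nilpotent group is never bireversible \cite{Klimann18}, and neither is a group with a distorted cyclic subgroup \cite{Francoeur25}.

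Restricted wreath products have been a steady source of examples. Bondarenko, D'Angeli and Rodaro \cite{BDR16} treated $(\Z/3\Z)\wr\Z$, and Ahmed and Savchuk \cite{AhmedSavchuk19} treated $(\Z/2\Z)^2\wr\Z$. Skipper and Steinberg \cite{SkipperSteinberg20} obtained $A\wr\Z$ for finite abelian groups $A$ satisfying a hypothesis on their Sylow $2$-subgroup, and Francoeur \cite{Francoeur23} removed this hypothesis (see also \cite{NOP23}). In all of these results the acting group is $\Z$. Self-similar actions of many other wreath products are known when no reversibility is required \cite{BartholdiSidki20,DSS21}.

Here we ask for which groups $A$ and $H$ the group $A\wr H$ is bireversible. Our first result contains the theorem of \cite{Francoeur23} as the case $H=\Z$, and also gives its converse.

\begin{thmx}\label{thm:A}
Let $H$ be an infinite finitely generated virtually free group and let $A$ be a non-trivial group. Then $A\wr H$ is bireversible if and only if $A$ is finite and abelian.
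\end{thmx}

For other groups $H$, the prime $2$ comes back into play. Let us call a finite abelian group $A$ \emph{exceptional} if $mA$ has order $2$ for some integer $m$. This means that the Sylow $2$-subgroup of $A$ is non-trivial and that, when it is written as a direct sum of cyclic groups, the largest order occurs only once. Groups of odd order are not exceptional, and neither is $A^n$ for any $n\geq2$.

\begin{thmx}\label{thm:B}
Let $H$ be an infinite group and let $A$ be a non-trivial group.
\begin{enumerate}
\item\label{item:Necessary} If $A\wr H$ is bireversible, then $A$ is finite and abelian. If moreover $H$ is one-ended, then $H$ is bireversible.
\item\label{item:Sufficient} If $H$ is bireversible and $A$ is finite, abelian and not exceptional, then $A\wr H$ is bireversible.
\end{enumerate}
\end{thmx}

The restriction on $A$ in \ref{item:Sufficient} is the best possible.

\begin{thmx}\label{thm:C}
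There is a one-ended bireversible group $H$ such that $A\wr H$ is not bireversible for any exceptional group $A$.
\end{thmx}

Thus the operation $H\mapsto A\wr H$ preserves the class of infinite bireversible groups exactly when $A$ is finite, abelian and not exceptional. We also obtain the following.

\begin{corx}\label{cor:D}
\leavevmode
\begin{enumerate}
\item If $H$ is infinite and virtually nilpotent and $A$ is non-trivial, then $A\wr H$ is bireversible if and only if $H$ is virtually cyclic and $A$ is finite abelian. In particular, $\Z\wr\Z$ and $(\Z/2\Z)\wr\Z^2$ are not bireversible.
\item For all non-trivial finite abelian groups $A_1,\dots,A_n$, exceptional or not, the group $A_n\wr(\cdots\wr(A_2\wr(A_1\wr\Z)))$ is bireversible. In particular, there are solvable bireversible groups of arbitrarily large derived length.
\end{enumerate}
\end{corx}

For finite abelian $A$ and infinite $H$, two cases are not settled in general. The first is that of a group $H$ with infinitely many ends that is neither virtually free nor bireversible. The second is that of an exceptional $A$ and a bireversible $H$ that is not virtually free, where Theorem~\ref{thm:C} and Corollary~\ref{cor:D} show that both answers occur.

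In Section~\ref{sec:Frames}, we explain how to produce bireversible automata from certain actions on graphs, which we call \emph{frames}. Section~\ref{sec:Constructions} builds frames for wreath products. Section~\ref{sec:Obstructions} studies arbitrary frames of a wreath product and completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} and of Corollary~\ref{cor:D}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:Exceptional}.

\section{Frames}\label{sec:Frames}

The link between bireversible automata and commensurators is due to Macedo\'nska, Nekrashevych and Sushchansky \cite{MNS00}. It was developed in \cite{GlasnerMozes05,BondarenkoKivva22} and extended to arbitrary Cayley graphs in \cite{Francoeur25}. The criterion below is a variant of these results. Recall that $G\leq\Gamma$ is \emph{commensurated} if $G\cap\gamma G\gamma^{-1}$ has finite index in $G$ for all $\gamma\in\Gamma$.

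\begin{defn}
A \emph{frame} for a finitely generated group $G$ is a pair $(\Gamma,X)$, where $\Gamma$ is a finitely generated group containing $G$ as a commensurated subgroup, and $X$ is a connected locally finite graph on which $\Gamma$ acts so that $G$ is vertex-transitive with finite stabilisers. The frame is
\begin{enumerate}
\item \emph{separating} if some finite index subgroup of $G$ contains no non-trivial normal subgroup of $\Gamma$;
\item \emph{regular} if $X$ is a Cayley graph of $G$, with $G$ acting by left multiplication, and $\Gamma$ acts faithfully, so that $G\leq\Gamma\leq\Sym(G)$.
\end{enumerate}
Given a finite subgroup $F\leq G$, an \emph{$F$-frame} is a separating regular frame in which $\Gamma$ permutes the left cosets of $F$.
\end{defn}

A group with a separating frame is residually finite, since the $\Gamma$-conjugates of a suitable finite index subgroup intersect trivially.

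\begin{prop}\label{prop:Criterion}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is bireversible;
\item $G$ has a separating frame;
\item $G$ has a separating regular frame.
\end{enumerate}
\end{prop}
\begin{proof}
(1)$\Rightarrow$(2). Let $G=G_\M$ with $\M$ bireversible, and put
\[\Pi=\langle Q,L\mid ql=\lambda(q,l)\rho(q,l)\text{ for } q\in Q,\ l\in L\rangle.\]
By \cite[Theorems 3.5 and 3.6]{BondarenkoKivva22}, we have $\Pi=\langle Q\rangle\langle L\rangle$ and $\langle Q\rangle\cap\langle L\rangle=1$, and $G\cong\langle Q\rangle/N$, where $N$ is the largest normal subgroup of $\Pi$ contained in $\langle Q\rangle$. Let $\Gamma=\Pi/N$ and let $K$ be the image of $\langle L\rangle$. Then $\Gamma=GK$, $G\cap K=1$, and $G$ contains no non-trivial normal subgroup of $\Gamma$.

Bireversibility gives $Q^{\pm1}L^{\pm1}=L^{\pm1}Q^{\pm1}$. Hence $G$ permutes the finitely many cosets $lG$ with $l\in L^{\pm1}$, so it is commensurated. Likewise, $K$ permutes the cosets $qK$ with $q\in Q^{\pm1}$, so the action of $\Gamma$ on $\Gamma/K\cong G$ preserves the Cayley graph defined by $Q$.

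(2)$\Rightarrow$(3). Let $(\Gamma,X)$ be a separating frame, let $x_0$ be a vertex and put $p(g)=gx_0$ for $g\in G$. The group $\Gamma$ is generated by $G$ and a finite symmetric set $\Sigma$ of elements fixing $x_0$. Choose a finite index subgroup $G_1\leq G$ that contains no non-trivial normal subgroup of $\Gamma$, acts freely on the vertices of $X$, and satisfies $\gamma G_1\gamma^{-1}\leq G$ for all $\gamma\in\Sigma$.

Let $\gamma\in\Sigma$. For one vertex $x$ in each $G_1$-orbit, choose a bijection $p^{-1}(x)\to p^{-1}(\gamma x)$. Since $G_1$ acts freely, these bijections extend to a permutation $\tilde\gamma$ of $G$ with $p\tilde\gamma=\gamma p$ and $\tilde\gamma g\tilde\gamma^{-1}=\gamma g\gamma^{-1}$ for all $g\in G_1$. The group $\tilde\Gamma\leq\Sym(G)$ generated by $G$ and the $\tilde\gamma$ commensurates $G$. It preserves the Cayley graph in which distinct $g,g'$ are adjacent when $d(p(g),p(g'))\leq1$. A normal subgroup of $\tilde\Gamma$ contained in $G_1$ is normalised by $G$ and by $\Sigma$, so it is trivial.

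(3)$\Rightarrow$(1). Let $(\Gamma,X)$ be a separating regular frame, and let $G_1\leq G$ have finite index and contain no non-trivial normal subgroup of $\Gamma$. Let $Q$ be the ball of radius $1$ around $1$ in $X$ and let $K$ be the stabiliser of $1$ in $\Gamma$. For $g\in G$ and $l\in K$, we can write uniquely
\[gl=(g\cdot l)\,g|_l\qquad\text{with } g\cdot l\in K\text{ and } g|_l\in G.\]
This defines an action of $G$ on $K\cong\Gamma/G$, whose orbits are finite because $G$ is commensurated. Choose a finite symmetric set $\Sigma\subseteq K$ generating $\Gamma$ together with $G$, and let $L_0=G\cdot\Sigma$. Put $L=L_0\sqcup G/G_1$. For $l\in G/G_1$, set $g\cdot l=gl$ and $g|_l=g$.

Define $\lambda(q,l)=q\cdot l$ and $\rho(q,l)=q|_l$. For $l\in L_0$, the element $(q|_l)^{-1}$ is the image of the vertex $q^{-1}$ under $l^{-1}$. Hence $\rho(\cdot,l)$ is a permutation of $Q$. The same is trivially true for $l\in G/G_1$, so we have defined a reversible automaton $\M$, and it is clearly invertible. For $l\in L_0$, the pair $(q\cdot l,q|_l)$ determines $ql$, and hence $(q,l)$. For $l\in G/G_1$, it obviously determines $(q,l)$. So $\M$ is bireversible.

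The rule $g(lw)=(g\cdot l)\,g|_l(w)$ defines an action of $G$ on $L^*$ in which $q\in Q$ acts as $\tau_q$. Its kernel $N$ lies in $G_1$. If $n\in N$ and $l\in\Sigma$, then $l^{-1}nl=n|_l\in N$. Thus $N$ is normal in $\Gamma$, so $N=1$ and $G_\M\cong G$.
\end{proof}

\section{Constructing frames for wreath products}\label{sec:Constructions}

\subsection{Definitions and notations}

Let $H$ be an infinite group and $A$ a non-trivial abelian group. From now on, we write $G=A\wr H=B\rtimes H$, where $B$ is the additive group of finitely supported functions $H\to A$ and $(hb)(x)=b(h^{-1}x)$. The product in $G$ is $(b,h)(b',h')=(b+hb',hh')$, and $\pi\colon G\to H$ is the projection. The function with value $a$ at $x$ and $0$ elsewhere is denoted by $a\delta_x$.

\begin{lemma}\label{lemma:Basic}
Every non-zero element of $B$ has a finite stabiliser in $H$. Every finite index subgroup of $G$ has a trivial centraliser in $G$. Every non-trivial normal subgroup of $G$ meets $B$ non-trivially.
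\end{lemma}
\begin{proof}
The stabiliser of $b\ne0$ acts freely on the finite set $\supp b$, which gives the first claim. If $h\neq1$, then $(h-1)B$ is infinite, so $h$ does not act trivially on a finite index subgroup of $B$. An element centralising a finite index subgroup of $G$ therefore lies in $B$, and it is trivial by the first claim. Finally, a normal subgroup containing $g$ contains $[g,B]=(\pi(g)-1)B$.
\end{proof}

For the rest of this section, $A$ is finite. Given a finite index normal subgroup $H_1$ of $H$ and a coset $c\in H/H_1$, we put
\begin{equation}\label{eq:G1}
\sigma_c(b)=\sum_{y\in c}b(y),\qquad B_1=\bigcap_{c\in H/H_1}\ker\sigma_c,\qquad G_1=B_1\rtimes H_1.
\end{equation}
The subgroup $G_1$ has finite index in $G$.

\subsection{Wreath products over virtually free groups}

The automata of \cite{Francoeur23} are built from multiplication by $1/(1-t)$, that is, from taking partial sums along a line. The maps $\eta_v$ below take partial sums along a tree. They shrink supports in the same way as Fox derivatives do.

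\begin{prop}\label{prop:VirtuallyFree}
If $H$ is an infinite finitely generated virtually free group, then $G$ has an $F$-frame for some non-trivial finite subgroup $F$.
\end{prop}
\begin{proof}
\emph{The graph.} By \cite{KPS73}, $H$ acts without inversions on a locally finite tree $T$, with finite stabilisers and finitely many orbits. Fix a vertex $o$ and a finite subtree $D\ni o$ whose translates cover all edges of $T$. For a subtree $Y$, let
\[B(Y)=\{b\in B\mid xD\cap Y\neq\emptyset\text{ for all }x\in\supp b\}.\]
This subgroup is finite when $Y$ is finite, and $hB(Y)=B(hY)$. Put $F=B(\{o\})$, which contains $A\delta_1$. Let $S\ni1$ be a finite symmetric generating set of $H$. Declare distinct elements $(b,h)$ and $(b',h')$ to be adjacent if $h^{-1}h'\in S$ and $b-b'\in B([ho,h'o])$. This defines a connected locally finite Cayley graph $X$ of $G$.

\emph{The maps $\eta_v$.} Since $H$ is residually finite, it has a finite index normal subgroup $H_1$ with $gD\cap D=\emptyset$ for all $g\in H_1\setminus\{1\}$. Thus $yD\cap y'D=\emptyset$ whenever $y\ne y'$ lie in the same coset of $H_1$. We use the notation \eqref{eq:G1}.

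For an oriented edge $e$ and vertices $v,w$, let $\epsilon(e;v,w)$ be $1$ or $-1$ if the geodesic from $v$ to $w$ crosses $e$ forwards or backwards respectively, and $0$ otherwise. We have $\epsilon(e;v,u)=\epsilon(e;v,w)+\epsilon(e;w,u)$.

Call a triple $(c,e,x)$ \emph{admissible} if $c\in H/H_1$, $x\in H$, and $e$ is an oriented edge of $xD$ that lies in no $yD$ with $y\in c$. In that case, $x\notin c$, and no $ge$ with $g\in H_1$ lies in a subtree $yD$ with $y\in c$. Given such a triple and a vertex $v$, define an endomorphism $\eta_v$ of $B$ by the finite sum
\[\eta_v(b)=\sum_{y\in c}\sum_{g\in H_1}\epsilon(ge;v,yo)\,b(y)\,\delta_{gx}.\]
It has the following properties.
\begin{enumerate}[label=\rm{(\alph*)},ref=(\alph*)]
\item\label{item:a} We have $\eta_v^2=0$, and $\eta_{gv}(gb)=g\eta_v(b)$ for $g\in H_1$.
\item\label{item:b} The difference $\eta_v(b)-\eta_w(b)$ lies in $B([v,w])$, and it vanishes if $b\in B_1$.
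\item\label{item:c} If $Y$ is a subtree containing $v$ and $b\in B(Y)$, then $zD$ contains an edge of $Y$ for every $z\in\supp\eta_v(b)$. In particular, $\eta_v(b)\in B(Y)$.
\end{enumerate}
Indeed, $\eta_v(b)$ depends only on $b|_c$ and is supported on the coset $H_1x\ne c$, so $\eta_v^2=0$. The equivariance follows by a change of variables. Property \ref{item:b} follows from the formula
\[\eta_v(b)-\eta_w(b)=\sum_{g\in H_1}\epsilon(ge;v,w)\,\sigma_c(b)\,\delta_{gx}.\]
For \ref{item:c}, let $y\in c\cap\supp b$ and pick a vertex $w\in yD\cap Y$. The geodesic $[w,yo]\subseteq yD$ crosses no edge $ge$, so $\epsilon(ge;v,yo)=\epsilon(ge;v,w)$. If this is non-zero, then $ge$ is an edge of both $Y$ and $gxD$.

\emph{The group.} For each admissible triple, define
\[\theta(b,h)=(b+\eta_{ho}(b),h).\]
By \ref{item:a}, this is a permutation of $G$, whose inverse is obtained by replacing $\eta_{ho}$ with $-\eta_{ho}$. If $b-b'\in B([v,w])$, then by \ref{item:b} and \ref{item:c},
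\[(b\pm\eta_vb)-(b'\pm\eta_wb')=(1\pm\eta_v)(b-b')\pm(\eta_v-\eta_w)b'\in B([v,w]).\]
Hence $\theta$ is an automorphism of $X$. Taking $v=w=ho$, we see that it also permutes the cosets $(b,h)F=(b+B(\{ho\}))\times\{h\}$.

By \ref{item:b}, all the maps $\eta_v$ have the same restriction $\eta$ to $B_1$. For $(b_1,g)\in G_1$, property \ref{item:a} gives
\[\theta(b_1+gb,gh)=\bigl(b_1+\eta(b_1)+g(b+\eta_{ho}(b)),\,gh\bigr),\]
which means that
\begin{equation}\label{eq:Conj}
\theta\,(b_1,g)\,\theta^{-1}=(b_1+\eta(b_1),g).
\end{equation}
As $1+\eta_v$ is an automorphism of $B$, it follows that $\theta G_1\theta^{-1}$ is a finite index subgroup of $G$.

Replacing $(e,x)$ by $(ge,gx)$ with $g\in H_1$ does not change $\theta$, so there are only finitely many maps $\theta$. Let $\Gamma\leq\Sym(G)$ be generated by $G$ and all of them. Then $(\Gamma,X)$ is a regular frame, and $\Gamma$ permutes the left cosets of $F$.

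\emph{Separation.} Suppose that $N\leq G_1$ is a non-trivial normal subgroup of $\Gamma$. Then $N\cap B$ is non-zero by Lemma~\ref{lemma:Basic}. It lies in $B_1$, and by \eqref{eq:Conj} it is invariant under every $\eta$. Choose a non-zero $b\in N\cap B$ and a finite subtree $Y$ with $b\in B(Y)$, in such a way that $Y$ has as few vertices as possible.

Pick $y\in\supp b$ and let $c=yH_1$. Let $e_1,\dots,e_k$ be the oriented edges that start in $yD$ and end outside it. None of them lies in a subtree $y'D$ with $y'\in c$, since these subtrees are disjoint. For $y'\in c\setminus\{y\}$, the geodesic from $yo$ to $y'o$ crosses exactly one $e_i$, and does so forwards. Hence
\[\sum_{i=1}^k\sum_{y'\in c}\epsilon(e_i;yo,y'o)\,b(y')=\sigma_c(b)-b(y)=-b(y)\neq0.\]
Choose $i$ for which the inner sum is non-zero, and choose $x$ such that $e_i$ lies in $xD$. The triple $(c,e_i,x)$ is admissible, and that inner sum is the value at $x$ of $\eta_{yo}(b)=\eta(b)$. So $\eta(b)$ is a non-zero element of $N\cap B$.

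By \ref{item:c}, applied with any $v\in Y$, the subtree $zD$ contains an edge of $Y$ for every $z\in\supp\eta(b)$. Thus $Y$ has an edge, and $\eta(b)\in B(Y')$, where $Y'$ is obtained from $Y$ by deleting a leaf. This contradicts the minimality of $Y$.
\end{proof}

\subsection{Wreath products over bireversible groups}

Exceptional groups enter through the following observation.

\begin{lemma}\label{lemma:Fixed}
If a finite abelian group $A$ is not exceptional, then every non-zero element of $A$ is moved by some automorphism.
\end{lemma}
\begin{proof}
Suppose that $a\neq0$ is fixed by $\Aut(A)$. Then $a=-a$. Write $A=A'\oplus C_1\oplus\dots\oplus C_r$, where $A'$ has odd order and the $C_i$ are cyclic $2$-groups. Then $a$ has a non-zero component in some $C_i$. If $|C_j|\geq|C_i|$ for some $j\neq i$, an embedding $\iota\colon C_i\to C_j$ yields an automorphism $x\mapsto x+\iota(x_i)$ that moves $a$. So $C_i$ is strictly larger than every other $C_j$, and $mA$ has order $2$ for $m=|A'||C_i|/2$.
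\end{proof}

\begin{prop}\label{prop:Wreathing}
Suppose that $H$ has an $F$-frame and that $A^{|F|}$ is not exceptional. Then $G$ has an $F'$-frame for some non-trivial finite subgroup $F'$.
\end{prop}
\begin{proof}
Let $(\Gamma_0,X_0)$ be an $F$-frame for $H$, and let $\Sigma$ be a finite symmetric generating set of $\Gamma_0$. We refer to the left cosets of $F$ as \emph{blocks}. Choose a finite index normal subgroup $H_2$ of $H$ that meets $F$ trivially and contains no non-trivial normal subgroup of $\Gamma_0$. It acts freely on the set of blocks. Next, choose a finite index normal subgroup $H_1$ of $H$ such that $H_1\leq H_2$ and $sH_1s^{-1}\leq H_2$ for all $s\in\Sigma$. We use the notation \eqref{eq:G1}.

We claim that for distinct blocks $\beta,\beta'$, there is $\gamma\in\Gamma_0$ such that $\gamma\beta$ and $\gamma\beta'$ lie in different $H_1$-orbits. Otherwise, for each $\gamma$ there is a unique $g_\gamma\in H_1$ with $g_\gamma\gamma\beta=\gamma\beta'$. For $s\in\Sigma$, both $sg_\gamma s^{-1}$ and $g_{s\gamma}$ lie in $H_2$ and send $s\gamma\beta$ to $s\gamma\beta'$, so they are equal. By induction, $g_\gamma=\gamma g_1\gamma^{-1}$ for all $\gamma$. Then $H_1$ contains the normal closure of $g_1\neq1$ in $\Gamma_0$, a contradiction.

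Let $B_\beta\cong A^{|F|}$ be the group of functions supported on the block $\beta$. Let $\Phi$ be the group of automorphisms of $B$ that preserve every $B_\beta$ and commute with $H_1$. Since $H_1$ acts freely on blocks, $\Phi$ is the direct product of one copy of $\Aut(A^{|F|})$ for each $H_1$-orbit of blocks, so it is finite. The group $\Gamma_0\leq\Sym(H)$ acts on $B$ by permuting coordinates. Let $\gamma\in\Gamma_0$ and $\varphi\in\Phi$ act on $G$ by
\[\gamma(b,h)=(\gamma b,\gamma(h)),\qquad\varphi(b,h)=(\varphi(b),h).\]
The first formula extends the action of $H$ by left multiplication.

Let $\Gamma\leq\Sym(G)$ be generated by $G$, $\Gamma_0$ and $\Phi$. Conjugation by $\Gamma_0$ and by $\Phi$ induces their given actions on $B$. Moreover, $\Gamma_0$ commensurates $H$ and $\Phi$ centralises $H_1$. Hence $\Gamma$ commensurates $G$. It preserves the Cayley graph in which $(b,h)$ is adjacent to $(b,h')$ for each neighbour $h'$ of $h$ in $X_0$, and to $(b+b',h)$ for each non-zero $b'\in B_{hF}$. It also permutes the left cosets of $F'=B_F$.

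It remains to prove that this frame is separating. Suppose that $N\leq G_1$ is a non-trivial normal subgroup of $\Gamma$. Choose a non-zero $b\in N\cap B$ whose support meets as few blocks as possible. The elements of a block lie in distinct cosets of $H_1$, and $b\in B_1$, so the support of $b$ meets at least two blocks $\beta$ and $\beta'$. By the claim, after applying an element of $\Gamma_0$, we may assume that they lie in different $H_1$-orbits. By Lemma~\ref{lemma:Fixed}, some $\varphi\in\Phi$ moves $b|_\beta$ and acts trivially on $B_{\beta'}$. Then $\varphi(b)-b$ is a non-zero element of $N\cap B$ whose support meets fewer blocks, a contradiction.
\end{proof}

\section{Obstructions to bireversibility}\label{sec:Obstructions}

In this section, $H$ is infinite, $A$ is non-trivial, and we assume that $G=A\wr H$ is bireversible. Then $G$ is finitely generated, hence so are $A$ and $H$. It is also residually finite, so $A$ is abelian by a theorem of Gruenberg \cite{Gruenberg57}.

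We fix a separating regular frame $(\Gamma,X)$ for $G$, a finite symmetric generating set $\Sigma$ of $\Gamma$, and a finite index subgroup $G_0\leq G$ containing no non-trivial normal subgroup of $\Gamma$. We write $d$ for the distance in $X$, put $|g|=d(1,g)$, and let $\Ball(r)$ be the ball of radius $r$ around $1$.

\subsection{The lamp group is finite}

\begin{lemma}\label{lemma:BaseCommensurated}
For each $\gamma\in\Gamma$, there are finite index subgroups $B'\leq B$ and $H'\leq H$ such that $B'$ is $H$-invariant, $H'$ acts trivially on $B/B'$, $\gamma H'\gamma^{-1}\leq G$, and $\gamma B'\gamma^{-1}$ is a finite index subgroup of $B$.
\end{lemma}
\begin{proof}
Let $G_\gamma=G\cap\gamma^{-1}G\gamma$. Then $N=\gamma(B\cap G_\gamma)\gamma^{-1}$ is an abelian normal subgroup of $\gamma G_\gamma\gamma^{-1}$, which has finite index in $G$. Suppose that $\pi(N)$ is infinite, and pick a non-zero $b\in B\cap\gamma G_\gamma\gamma^{-1}$. By Lemma~\ref{lemma:Basic}, there is $n\in N$ with $[n,b]\neq0$. This commutator lies in $N\cap B$, so it is fixed by $\pi(N)$, which contradicts the same lemma.

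Thus $\pi(N)$ is finite, and so $B\cap\gamma^{-1}B\gamma$ has finite index in $B$. By symmetry, so does $B\cap\gamma B\gamma^{-1}$. The subgroup $B\cap\gamma^{-1}B\gamma$ is normalised by $G_\gamma$, so it has finitely many conjugates in $G$. Let $B'$ be their intersection, and let $H'$ be the kernel of the action of $H\cap G_\gamma$ on $B/B'$.
\end{proof}

\begin{prop}\label{prop:AFinite}
The group $A$ is finite.
\end{prop}
\begin{proof}
Choose $n\geq1$ such that $nB$ lies in $G_0$ and in the subgroups $B'$ associated with all $\gamma\in\Sigma$. Let $\gamma\in\Sigma$ and $b\in B$, and put $b'=\gamma(nb)\gamma^{-1}\in B$. For $h\in H'$, we have $(h-1)b\in B'$, and so
\[(\pi(\gamma h\gamma^{-1})-1)\,b'=\gamma\bigl(n(h-1)b\bigr)\gamma^{-1}=n\bigl(\gamma((h-1)b)\gamma^{-1}\bigr)\in nB.\]
The group $\pi(\gamma H'\gamma^{-1})=\pi(\gamma B'H'\gamma^{-1})$ has finite index in $H$, so it is infinite. It fixes the image of $b'$ in $B/nB$, which is a finitely supported function from $H$ to $A/nA$. Hence $b'\in nB$.

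This shows that $nB$ is normal in $\Gamma$, so it is trivial. Thus $A$ is a finitely generated abelian group of finite exponent.
\end{proof}

\subsection{Wreath products over one-ended groups}\label{subsec:OneEnded}

We now assume in addition that $H$ is one-ended. Our aim is to make $\Gamma$ act on a graph built from $H$. When $H$ is finitely presented, Genevois and Tessera \cite{GenevoisTessera} proved a rigidity theorem in this spirit for all quasi-isometries of $G$. We argue algebraically instead, and do not need finite presentability.

Let $Z$ be the set of elements of $\Gamma$ that centralise some finite index subgroup of $G$. It is a normal subgroup of $\Gamma$ because $G$ is commensurated, and $Z\cap G=1$ by Lemma~\ref{lemma:Basic}.

\begin{lemma}\label{lemma:Z}
The group $Z$ is a directed union of finite subgroups $C$ normalised by $G$. The orbits of each such $C$ on $G$ are the left cosets of the finite subgroup $E_C=C\cdot1$ of $G$.
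\end{lemma}
\begin{proof}
Let $C$ be the centraliser in $\Gamma$ of a finite index normal subgroup $G'$ of $G$. These groups are normalised by $G$, and $Z$ is their directed union. Let $S'$ be a finite generating set of $G'$. If $y\in C\cdot x$, then $|y^{-1}sy|=d(y,sy)=d(x,sx)$ for all $s\in S'$. The tuple $(y^{-1}sy)_{s\in S'}$ determines $y$ by Lemma~\ref{lemma:Basic}, so $C\cdot x$ is finite. An element of $C$ is determined by its values on a transversal of $G'$, so $C$ is finite. Finally, $C\cdot x=xE_C$ for all $x\in G$. Taking $x\in E_C$ shows that $E_C$ is a subgroup.
\end{proof}

\begin{lemma}\label{lemma:BZNormal}
The subgroup $BZ$ is normal in $\Gamma$.
\end{lemma}
\begin{proof}
Let $\gamma\in\Gamma$ and $b\in B$, and put $\beta=\gamma b\gamma^{-1}$. Take $B'$ and $H'$ as in Lemma~\ref{lemma:BaseCommensurated}. For $g\in B'H'$, we have $bgb^{-1}g^{-1}\in B'$. So, on the finite index subgroup $H''=H\cap\gamma B'H'\gamma^{-1}$ of $H$, the map $\kappa(h)=\beta h\beta^{-1}h^{-1}$ takes values in $B$. It satisfies $\kappa(hh')=\kappa(h)+h\kappa(h')$.

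Define $f\colon H\to A$ by $f(h^{-1}x)=-\kappa(h)(x)$, where $h\in H''$ and $x$ runs through representatives of the cosets $H''x$. The cocycle identity gives $\kappa(h)=f-hf$ for all $h\in H''$. In particular, $f-hf$ is finitely supported. As $H''$ is one-ended, the restriction of $f$ to each coset $H''x$ is constant outside a finite set. Subtracting these constants, we obtain $b'\in B$ with $\kappa(h)=b'-hb'$.

This says that $b'^{-1}\beta$ centralises $H''$. It also centralises $\gamma B'\gamma^{-1}$, and these two groups generate a finite index subgroup of $G$. Hence $\beta\in b'Z$.
\end{proof}

Since $BZ/Z\cong B$, conjugation defines a homomorphism
\[\psi\colon\Gamma\to\Aut(B),\qquad\gamma b\gamma^{-1}\in\psi_\gamma(b)Z.\]
It is trivial on $BZ$ and extends the action of $H$. Fix a finite index $H$-invariant subgroup $B_0$ of $B$ that lies in $G_0$ and in the subgroups $B'$ associated with all $\gamma\in\Sigma$. For $\gamma\in\Sigma$ and $b\in B_0$, we have $\gamma b\gamma^{-1}=\psi_\gamma(b)$. So every $\psi(\Gamma)$-invariant subgroup of $B_0$ is normal in $\Gamma$, and therefore
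\begin{equation}\label{eq:NoInvariant}
B_0\text{ contains no non-zero }\psi(\Gamma)\text{-invariant subgroup.}
\end{equation}

\begin{lemma}\label{lemma:FFinite}
The set $F=\pi(Z\cdot1)$ is a finite subgroup of $H$, and the orbits of $BZ$ on $G$ are the fibres of the map $G\to H/F$.
\end{lemma}
\begin{proof}
Let $C$ be as in Lemma~\ref{lemma:Z} and put $F_C=\pi(E_C)$. The orbits of $BC$ are the fibres of $G\to H/F_C$. Since $F$ is the directed union of the groups $F_C$, it suffices to bound $|F_C|$ independently of $C$.

The quotient of $X$ by $BC$ is infinite, connected and locally finite, so it contains a ray starting at any given vertex. Lifting such a ray, we get a path $1=x_0,x_1,x_2,\dots$ in $X$ for which the cosets $\pi(x_i)F_C$ are distinct. Fix a non-zero $a\in A$ and put $\ell=|a\delta_1|$.

For $1\leq i\leq n$, choose any $h_i\in\pi(x_i)F_C$, and then $z_i\in C$ with $\pi(z_i\cdot x_i)=h_i$. The element $a\delta_{h_i}$ moves the vertex $z_i\cdot x_i$ by a distance $\ell$. Hence $u_i=z_i^{-1}(a\delta_{h_i})z_i$ moves $x_i$ by a distance $\ell$, and
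\[d(1,u_1\cdots u_n\cdot x_n)\leq\sum_{i=1}^nd(x_{i-1},u_i\cdot x_i)\leq(\ell+1)n.\]
Since $B$ normalises $C$, we have $u_1\cdots u_n\in bC$, where $b=\sum_ia\delta_{h_i}$. It follows that $bx_n\in\Ball((\ell+1)n)E_C$. The $|F_C|^n$ choices of $(h_1,\dots,h_n)$ give distinct elements $b$, so
\[|F_C|^n\leq|E_C|\,|\Ball(1)|^{(\ell+1)n}.\]
Letting $n$ tend to infinity gives $|F_C|\leq|\Ball(1)|^{\ell+1}$.
\end{proof}

\begin{thm}\label{thm:HBireversible}
The group $H$ is bireversible.
\end{thm}
\begin{proof}
As $G\cap BZ=B$, the finitely generated group $\Gamma/BZ$ contains $H$ as a commensurated subgroup. It acts on the quotient of $X$ by $BZ$, whose vertex set is $H/F$ by Lemma~\ref{lemma:FFinite}. This is a frame for $H$.

Let $N$ be a normal subgroup of $\Gamma/BZ$ contained in the kernel of the action of $H$ on $B/B_0$. The subgroup generated by the elements $(h-1)b$, with $h\in N$ and $b\in B$, is $\psi(\Gamma)$-invariant and lies in $B_0$. It is zero by \eqref{eq:NoInvariant}, so $N=1$. The frame is therefore separating, and Proposition~\ref{prop:Criterion} applies.
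\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Theorem~\ref{thm:B}\ref{item:Necessary} follows from Gruenberg's theorem, Proposition~\ref{prop:AFinite} and Theorem~\ref{thm:HBireversible}. Theorem~\ref{thm:B}\ref{item:Sufficient} follows from Propositions~\ref{prop:Criterion} and~\ref{prop:Wreathing}, with $F=1$. Theorem~\ref{thm:A} follows from Theorem~\ref{thm:B}\ref{item:Necessary} and Propositions~\ref{prop:Criterion} and~\ref{prop:VirtuallyFree}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
An infinite finitely generated virtually nilpotent group is either virtually cyclic or one-ended, and it is not bireversible \cite{Klimann18}. So (1) follows from Theorems~\ref{thm:A} and~\ref{thm:B}. For (2), we start from Proposition~\ref{prop:VirtuallyFree} and apply Proposition~\ref{prop:Wreathing} repeatedly. This is possible because $A_i^{|F|}$ is not exceptional when $F\neq1$. The resulting group has derived length $n+1$.
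\end{proof}

\section{Exceptional lamp groups}\label{sec:Exceptional}

Let $\Delta$ be the Bruhat--Tits building of $\PGL_3(\Q_2)$. Mumford \cite{Mumford79} constructed a torsion-free discrete subgroup $H\leq\PGL_3(\Q_2)$ acting simply transitively on the vertices of $\Delta$. We fix a vertex $o$ and identify $h\in H$ with $ho$. We will prove Theorem~\ref{thm:C} for this group, using the following known facts.

\begin{enumerate}[label=\rm{(F\arabic*)},ref=(F\arabic*)]
\item\label{F1} The group $H$ is one-ended, being quasi-isometric to $\Delta$. It contains a free group of rank $2$, by the Tits alternative \cite{Tits72}.
\item\label{F2} By Margulis' arithmeticity and normal subgroup theorems \cite{Margulis91}, the commensurator of $H$ in $\PGL_3(\Q_2)$ is not discrete, and every non-trivial normal subgroup of $H$ has finite index.
\item\label{F3} Every quasi-isometry of $\Delta$ is at bounded distance from a unique automorphism of $\Delta$, and the bound depends only on the quasi-isometry constants \cite[Theorem 1.1.3]{KleinerLeeb97}.
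\item\label{F4} The group $\PGL_3(\Q_2)$ is open and of finite index in $\Aut(\Delta)$, by the fundamental theorem of projective geometry applied to the boundary of $\Delta$. Hence vertex stabilisers in $\Aut(\Delta)$ are virtually pro-$2$.
\end{enumerate}

The next lemma is close to the construction of bireversible groups with property (T) in \cite{GlasnerMozes05}.

\begin{lemma}\label{lemma:MumfordBireversible}
The group $H$ is bireversible.
\end{lemma}
\begin{proof}
The group $\PGL_3(\Q_2)$ has a torsion-free compact open subgroup. By \ref{F2}, this subgroup contains an element $\gamma\neq1$ commensurating $H$. The group $\langle H,\gamma\rangle$ is not discrete, and together with the $1$-skeleton of $\Delta$ it forms a frame for $H$.

Suppose that $N\leq H$ is non-trivial and normal in $\langle H,\gamma\rangle$. By \ref{F2}, $N$ is a cocompact lattice. It is thus discrete and finitely generated, with trivial centraliser, so its normaliser is discrete. This is a contradiction, so the frame is separating.
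\end{proof}

Now let $A$ be exceptional, and suppose for a contradiction that $G=A\wr H$ is bireversible. We keep the notation of Section~\ref{sec:Obstructions}. Since $H$ is torsion-free, we have $F=1$, and each $E_C$ lies in $B$.

\begin{lemma}\label{lemma:EFinite}
The subgroup $Z\cdot1$ of $B$ is finite.
\end{lemma}
\begin{proof}
It suffices to bound the order of $E=E_C$ independently of $C$. Let $s\in H$. For $e\in E$, the vertex $es$ is at distance $|s|$ from $e\in C\cdot1$, so its $C$-orbit $esE$ meets $\Ball(|s|)$. Hence $|E+sE|=|EsE|\leq|\Ball(|s|)|\,|E|$, where the sum is taken in the module $B$ and the product in $G$. Choose $s,t\in H$ freely generating a free group, and put $P=E+sE+tE\leq B$. Then $[P:E]\leq k$, where $k$ does not depend on $C$.

We conclude with a standard leading term argument. Free groups are left-orderable, so $H$ has a total order invariant under left multiplication by $\langle s,t\rangle$. For $h\in H$, let
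\[P_h=\{b(h)\mid b\in P,\ b(x)=0\text{ for all }x>h\}\leq A,\]
and define $E_h$ in the same way. Then $|P|=\prod_h|P_h|$ and $|E|=\prod_h|E_h|$. Let $\Omega=\{h\mid E_h\neq0\}$. We have $E_h\leq P_h$ for all $h$, and $P_h\neq0$ for $h\in s\Omega\cup t\Omega$. The $2|\Omega|$ edges $\{h,sh\}$ and $\{h,th\}$ with $h\in\Omega$ form a forest, so $|\Omega\cup s\Omega\cup t\Omega|\geq2|\Omega|$. Therefore $2^{|\Omega|}\leq[P:E]\leq k$, and $|E|\leq|A|^{|\Omega|}$ is bounded.
\end{proof}

Choose $m$ with $mA=\{0,a\}$ and $a\ne0$. The subgroup $V=mB$ is $\psi(\Gamma)$-invariant, and it is an $\F_2$-vector space with basis $v_h=a\delta_h$, $h\in H$. The quotient of $X$ by $BZ$ is a Cayley graph of $H$, and $\Gamma$ acts on it by automorphisms. So $\Gamma$ acts on the vertices of $\Delta$ by quasi-isometries with uniform constants. By \ref{F3}, this action is at bounded distance from a homomorphism $\alpha\colon\Gamma\to\Aut(\Delta)$, which extends the inclusion of $H$.

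\begin{lemma}\label{lemma:Propagation}
There is $R\geq0$ such that, for all $\gamma\in\Gamma$ and $h\in H$, the support of $\psi_\gamma(v_h)$ lies within distance $R$ of $\alpha(\gamma)h$ in $\Delta$.
\end{lemma}
\begin{proof}
The element $v_h$ moves the vertex $h$ of $X$ by a distance $\ell=|v_1|$. So $\gamma v_h\gamma^{-1}\in\psi_\gamma(v_h)Z$ moves $y=\gamma\cdot h$ by a distance $\ell$. Since $Z\cdot y=y(Z\cdot1)$, the element $y^{-1}\psi_\gamma(v_h)y$ lies in $\Ball(\ell)(Z\cdot1)$, which is a fixed finite set by Lemma~\ref{lemma:EFinite}. Thus $\psi_\gamma(v_h)$ is supported at bounded distance from $\pi(y)$, which is itself at bounded distance from $\alpha(\gamma)h$.
\end{proof}

Let $\overline\Gamma$ be the closure of $\{(\psi_\gamma|_V,\alpha(\gamma))\mid\gamma\in\Gamma\}$ in $\GL(V)\times\Aut(\Delta)$, for the topology of pointwise convergence. It contains $H$, and the conclusion of Lemma~\ref{lemma:Propagation} holds for all of its elements. Let $U$ be the stabiliser of $o$ in $\overline\Gamma$, so that $\overline\Gamma=HU$. The group $U$ is closed and has finite orbits on $V$ and on the vertices of $\Delta$, so it is profinite. Let $W\leq U$ be the kernel of the action of $\overline\Gamma$ on $\Delta$. By \ref{F4}, $U/W$ is virtually pro-$2$.

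Since the orbits of $W$ on $V$ are finite, $V$ contains a finite simple $W$-submodule $S$. As $W$ is normal in $\overline\Gamma$, every $\overline\Gamma$-translate of $S$ is again a simple $W$-submodule.

\begin{lemma}\label{lemma:Isomorphic}
There is $h\in H\setminus\{1\}$ such that $hS\cong S$ as $W$-modules.
\end{lemma}
\begin{proof}
Suppose not. Then the modules $hS$, for $h\in H$, are pairwise non-isomorphic. Let $V^\vee$ be the space of linear forms on $V$ that vanish on all but finitely many $v_h$. It is a $W$-module by Lemma~\ref{lemma:Propagation}, and it is isomorphic to $\F_2[H]$ as an $H$-module. Restriction gives a map
\[V^\vee\longrightarrow\bigoplus_{h\in H}(hS)^*\]
that is equivariant for both $W$ and $H$. Its image projects onto each summand. The summands are pairwise non-isomorphic simple $W$-modules, so the map is surjective.

Passing to $H$-coinvariants, we get a surjection $\F_2\to S^*$. So $S$ has dimension $1$. Since $\GL_1(\F_2)$ is trivial, every $hS$ is then the trivial $W$-module, a contradiction.
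\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By \ref{F1} and Lemma~\ref{lemma:MumfordBireversible}, $H$ is one-ended and bireversible. It remains to contradict our assumption on $A\wr H$.

Let $V'$ be the sum of all the $W$-submodules of $V$ that are isomorphic to $uS$ for some $u\in U$. This subspace is $U$-invariant. There are only finitely many subspaces $uS$, so the kernel $W_0$ of the action of $W$ on $V'$ is open in $W$, and it is normal in $U$. The profinite group $U/W_0$ is an extension of $U/W$ by a finite normal subgroup, so it is virtually pro-$2$. Choose an open normal subgroup $U_0$ of $U$ containing $W_0$ such that $U_0/W_0$ is pro-$2$.

Let $h$ be as in Lemma~\ref{lemma:Isomorphic}. It has infinite order, and $h^nS\subseteq V'$ for all $n$. The span of $Uh^nS$ is a non-zero finite $\F_2$-vector space on which $U_0$ acts through a finite $2$-group, so it contains a non-zero vector fixed by $U_0$. By Lemma~\ref{lemma:Propagation}, the distance from $o$ to the support of this vector tends to infinity with $n$. Hence the subspace $V_0\leq V'$ of vectors fixed by $U_0$ is infinite.

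The group $U$ acts on $V_0$ through the finite group $U/U_0$, and $B_0\cap V_0$ has finite index in $V_0$. So there is a non-zero $v\in V_0$ with $Uv\subseteq B_0$. Since $B_0$ is $H$-invariant, we get $\overline\Gamma v=HUv\subseteq B_0$. This set generates a non-zero $\psi(\Gamma)$-invariant subgroup of $B_0$, which contradicts \eqref{eq:NoInvariant}.
\end{proof}

\end{document}
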